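\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\title{Hyperbolicity from a weighted Jacobi field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Contreras and Offin~\cite{CO} proved that a compact invariant set of a
lagrangian flow is hyperbolic when the second variation of the action is
uniformly positive along its orbits. This note gives a direct proof. We
evaluate the second variation on a Jacobi field multiplied by an exponential
weight, read off exponential decay, and count dimensions. The whole argument,
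for autonomous and for time-dependent lagrangians, is in
sections~\ref{Sindex} and~\ref{Shyp}.

The proof also shows that the autonomous hypothesis of~\cite{CO}, read
literally, allows only equilibria. Section~\ref{Saut} and the appendix
therefore extend the argument to weaker hypotheses, which can hold on regular
energy levels. These two supplements are not needed for the theorem as stated
in~\cite{CO}.

\subsection{Autonomous Lagrangians.}\quad

Fix a closed riemannian manifold $M$ of dimension $n$, with projection
$\pi:TM\to M$, and a $C^2$ function $L:TM\to\R$ with $L_{vv}\ge b>0$. Write
$\vp_t$ for the Euler--Lagrange flow, $X$ for its generator,
$E=L_v\cdot v-L$ for the energy, and $\gamma_\theta(t)=\pi\vp_t(\theta)$. On a
level $\Sigma=E^{-1}\{k\}$ put $T\Sigma=\ker dE$; this makes sense also at
critical points, which \cite{CO} does not exclude. A compact invariant set
$\La\subset\Sigma$ is {\it hyperbolic with exponent} $\la>0$ if
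$T\Sigma|_\La=E^s\oplus\langle X\rangle\oplus E^u$, where $E^s$ and $E^u$ are
$d\vp_t$-invariant and, for some $C$,
\begin{equation}\label{hyp}
\|d\vp_t|_{E^s}\|\le Ce^{-\la t},\qquad
\|d\vp_{-t}|_{E^u}\|\le Ce^{-\la t}\qquad(t\ge0).
\end{equation}

Let $\Omega_0(\theta,T)$ be the space of $H^1$ vector fields along
$\gamma_\theta|_{[0,T]}$ that vanish at both ends. The {\it index form} $I$ is
the second variation of the action $\int L\,dt$ on this space. Set
$$
\Omega(\theta,T)=\big\{\,\xi\in\Omega_0(\theta,T)\;\big|\;
\xi(\tfrac T2)\perp\dot\gamma_\theta(\tfrac T2)\,\big\},
\qquad \beta=\max_\La\|L_{vv}\|.
$$

\begin{MainThm}[Contreras--Offin]\label{TA}
Let $\La\subset\Sigma$ be compact and invariant, and let $a>0$. Suppose that
$$
I(\xi,\xi)\ge a\,\|\xi\|_{L^2}^2\qquad
\text{for all }\theta\in\La,\ T>0,\ \xi\in\Omega(\theta,T).
$$
Then $\La$ is hyperbolic, with exponent $\sqrt{a/\beta}$.
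\end{MainThm}

We shall see that this hypothesis forces $X=0$ on $\La$. The reason is that a
constraint at a single time does not exclude slowly varying multiples of
$\dot\gamma_\theta$. One remedy is to measure only the component $\xi^\perp$
of $\xi$ orthogonal to $\dot\gamma_\theta$.

\begin{MainThm}\label{TB}
Let $\La\subset\Sigma$ be compact, invariant and without equilibria, and let
$a>0$. Suppose that
$$
I(\xi,\xi)\ge a\,\|\xi^\perp\|_{L^2}^2\qquad
\text{for all }\theta\in\La,\ T>0,\ \xi\in\Omega(\theta,T).
$$
Then $\La$ is hyperbolic, with exponent $\sqrt{a/\beta}$.
\end{MainThm}

For example, the unit speed geodesic flow of a metric of curvature at most
$-\mu^2<0$ satisfies this with $a=\mu^2$ and $\beta=1$. Constant curvature
shows that the exponent is optimal. No explicit exponent is given
in~\cite{CO}.

The proof in~\cite{CO} goes through the criterion that transversality of the
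Green bundles implies hyperbolicity. This criterion is due to
Eberlein~\cite{Eb} for geodesic flows and to Contreras and
Iturriaga~\cite{CI} for convex hamiltonians; for versions without recurrence
see Johnson, Novo and Obaya~\cite{JNO} and Arnaud~\cite{Ar1,Ar2}.
In~\cite{CO} it is derived from bounds for the Riccati equation, two growth
estimates for Jacobi fields, the theory of quasi-hyperbolic actions, a
reduction to a time-dependent hamiltonian and a graph transform. Arnaud's
route uses a dynamical characterization of the Green bundles and her theorem
that quasi-hyperbolic symplectic cocycles are hyperbolic. Our proofs of
Theorems~\ref{TA}, \ref{TB} and~\ref{TC} use neither the criterion nor any of
these tools.

\subsection{The time-dependent case.}\quad

Let $\phi_t$ be a continuous flow on a topological space $\cK$. Consider
$L:TM\times\cK\to\R$ such that $L_{vv}\ge b>0$ and
$\kappa\mapsto L(\cdot,\kappa)$ is continuous into $C^2(TM,\R)$, for $C^2$
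convergence on compact sets. Assume that the Euler--Lagrange equations of the
lagrangians $L(x,v,\phi_t\kappa)$ are complete. They define a flow $\vp_t$ on
$TM\times\cK$, and $d\vp_t$ now denotes its derivative in the $TM$ variable.
For $\theta=(x,v,\kappa)$ write $T_\theta=T_{(x,v)}TM$. A compact invariant
set $\La$ is {\it hyperbolic with exponent} $\la$ if there is an invariant
splitting $T_\theta=E^s\oplus E^u$, $\theta\in\La$, satisfying~\eqref{hyp}.
The symbols $\gamma_\theta$, $\Omega_0$, $I$ and $\beta$ keep their meaning.

\begin{MainThm}[Contreras--Offin]\label{TC}
Let $\La\subset TM\times\cK$ be compact and invariant, and let $a>0$. Suppose
that
$$
I(\xi,\xi)\ge a\,\|\xi\|_{L^2}^2\qquad
\text{for all }\theta\in\La,\ T>0,\ \xi\in\Omega_0(\theta,T).
$$
Then $\La$ is hyperbolic, with exponent $\sqrt{a/\beta}$.
\end{MainThm}

The ingredients of our proof are classical. Identity~\eqref{cut} below is a
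form of Jacobi's transformation of the second variation. Using it with a
truncated exponential weight is Agmon's method~\cite{Ag} for the decay of
eigenfunctions. Taking limits of Jacobi fields that vanish at a distant time
goes back to Hopf and Green~\cite{Gr}. The link between a spectral gap and
hyperbolicity is also known in other settings: see Aubry, MacKay and
Baesens~\cite{AMB} for twist maps, and \cite{JONNF} for linear hamiltonian
systems and Yakubovich's frequency theorem. The point of this note is that
Agmon's estimate on finite intervals already gives the splitting, together
with its dimensions and uniform constants.

\section{The Jacobi equation and the index form.}\label{Sindex}

We work in the time-dependent setting; the autonomous one is the case where
$\cK$ is a point. The derivative $d\vp_t$ exists and is continuous in
$(t,\theta)$, because the Legendre transform turns the Euler--Lagrange
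equation into a hamiltonian equation with $C^1$ right hand side. For
$z\in T_\theta$ write
$$
z_t=d\vp_t(z),\qquad J(t)=d\pi(z_t).
$$
We call $J$ the {\it Jacobi field of} $z$. The map $z\mapsto(J(0),\dot J(0))$
is a linear isomorphism. The space
$$
V_T(\theta)=\{\,z\in T_\theta\mid J(T)=0\,\}=d\vp_{-T}(\ker d\pi)
$$
has dimension $n$ for every $T\in\R$.

Along $\gamma=\gamma_\theta$ use the moving coordinates
$x\mapsto\exp_{\gamma(t)}\sum x_ie_i(t)$, where $(e_i)$ is a parallel
orthonormal frame. Vector fields along $\gamma$ become $\R^n$-valued
functions, and their norms and the form $L_{vv}$ are unchanged. In terms of the
second derivatives of the lagrangian in these coordinates,
$I(\xi,\eta)=\int q(\xi,\eta)\,dt$, where $q$ is the symmetric form
$$
q(\xi,\eta)=p_\xi\cdot\dot\eta+(L_{xv}\dot\xi+L_{xx}\xi)\cdot\eta,
\qquad p_\xi:=L_{vv}\dot\xi+L_{vx}\xi .
$$
A Jacobi field solves the linearized Euler--Lagrange equation
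$\dot p_J=L_{xv}\dot J+L_{xx}J$. Equivalently,
\begin{equation}\label{jac}
q(J,\eta)=\tfrac d{dt}(p_J\cdot\eta)\qquad\text{for every }\eta .
\end{equation}

\begin{Lemma}\label{Lcut}
Let $J$ be a Jacobi field and $f$ a Lipschitz function on a compact interval.
If $fJ$ vanishes at both ends, then
\begin{equation}\label{cut}
I(fJ,fJ)=\int\dot f^2\,L_{vv}(J,J)\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
Expanding $q$ and using~\eqref{jac},
\begin{align*}
q(fJ,fJ)&=\dot f^2L_{vv}(J,J)+2f\dot f\,p_J\cdot J+f^2q(J,J)\\
&=\dot f^2L_{vv}(J,J)+\tfrac d{dt}\big(f^2\,p_J\cdot J\big).
\end{align*}
The last term integrates to zero.
\end{proof}

\section{Hyperbolicity.}\label{Shyp}

Put $\la=\sqrt{a/\beta}$. The letter $C$ stands for constants that do not
depend on $\theta\in\La$, $z$, $t$ or $T$.

\begin{Proposition}\label{Pdecay}
Under the hypothesis of Theorem~\ref{TC}, if $\theta\in\La$, $T\in\R$ and
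$z\in V_T(\theta)$, then
\begin{equation}\label{decay}
|z_t|\le Ce^{-\la|t|}\,|z|\qquad\text{for all $t$ between $0$ and $T$.}
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that $T>0$; for $T<0$ reflect the time in what follows. If $f$ is
Lipschitz and $f(0)=0$, then $fJ\in\Omega_0(\theta,T)$. The hypothesis and
Lemma~\ref{Lcut} give
\begin{equation}\label{agmon}
\la^2\int_0^Tf^2\,|J|^2\,ds\;\le\;\int_0^T\dot f^2\,|J|^2\,ds .
\end{equation}
For $1\le t\le T-1$ choose
$$
f(s)=\begin{cases}
s&\text{on }[0,1],\\
e^{\la(s-1)}&\text{on }[1,t],\\
e^{\la(t-1)}&\text{on }[t,T].
\end{cases}
$$
The two integrals over $[1,t]$ cancel, and $\dot f=0$ on $[t,T]$. Therefore
$$
\la^2e^{2\la(t-1)}\int_t^{t+1}|J|^2\,ds\;\le\;\int_0^1|J|^2\,ds .
$$
With the notation $\|z\|^2=\int_0^1|J|^2\,ds$, this reads
\begin{equation}\label{mean}
\|z_t\|\le Ce^{-\la t}\,\|z\|\qquad(1\le t\le T-1).
\end{equation}
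Now $\|\cdot\|$ is a norm on $T_\theta$ which depends continuously on
$\theta$. Since $\La$ is compact, it is uniformly equivalent to $|\cdot|$.
This proves~\eqref{decay} for $1\le t\le T-1$. Any other $t\in[0,T]$ is within
distance $2$ of such a time or of $0$, and $d\vp_s$ is uniformly bounded over
$\La$ for $|s|\le2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TC}]
Fix $\theta\in\La$. In the compact grassmannian of $n$-planes of $T_\theta$,
let $E^s$ be a limit point of $V_T(\theta)$ as $T\to+\infty$, and $E^u$ a
limit point as $T\to-\infty$. Apply~\eqref{decay} at $\vp_r(\theta)$ and pass
to the limit. For all $r\in\R$ and $t\ge0$ we get
\begin{equation}\label{lim}
|z_{r+t}|\le Ce^{-\la t}|z_r|\quad(z\in E^s),\qquad
|z_{r-t}|\le Ce^{-\la t}|z_r|\quad(z\in E^u).
\end{equation}
The case $r=0$ is~\eqref{hyp}. The case $r=t$ shows that nonzero vectors of
$E^u$ tend to infinity as $t\to+\infty$, whereas vectors of $E^s$ tend to
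zero. So $E^s\cap E^u=\{0\}$, and $T_\theta=E^s\oplus E^u$ by dimension. It
follows, arguing symmetrically for $E^u$, that
\begin{equation}\label{char}
E^s=\{\,z\mid \lim_{t\to+\infty}|z_t|=0\,\},\qquad
E^u=\{\,z\mid \lim_{t\to-\infty}|z_t|=0\,\}.
\end{equation}
Hence the splitting is independent of the choices made, and invariant.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TA}]
A field in $\Omega_0(\theta,T)$, extended by zero, belongs to
$\Omega(\theta,2T)$. So Theorem~\ref{TC} applies with $\cK$ a point, and gives
$T_\theta=E^s\oplus E^u$. The vector $X(\theta)$ has the bounded orbit
$X(\vp_t\theta)$, so it is zero by~\eqref{lim}. Since $dE(z)=dE(z_t)$, the
form $dE$ vanishes on $E^s$ and on $E^u$. Thus
$T_\theta\Sigma=T_\theta=E^s\oplus\langle X\rangle\oplus E^u$.
\end{proof}

\section{The autonomous case without equilibria.}\label{Saut}

We prove Theorem~\ref{TB} by running the same argument modulo the flow
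direction. In the three lemmas below we assume only that $\La\subset\Sigma$ is
compact, invariant and without equilibria, and that $I\ge0$ on compactly
supported fields along its orbits.

\subsection{Transversal test fields.}\quad

The velocity $u=\dot\gamma_\theta$ is the Jacobi field of $X(\theta)$, and it
is bounded. For $z\in T_\theta$ we have, at all times,
\begin{equation}\label{dE}
dE(z)=dE(z_t)=p_J\cdot u-p_u\cdot J .
\end{equation}
In a fixed chart this follows from $dE=v\cdot dL_v-L_x\,dx$ and
$p_u=\frac d{dt}L_v=L_x$. The right hand side is the canonical symplectic form
of $T^*M$ pulled back by the Legendre transform, so it has the same value in
our moving coordinates. If $z\in T_\theta\Sigma$, then
$p_J\cdot u=p_u\cdot J$, and the expansion used in Lemma~\ref{Lcut} gives
\begin{equation}\label{cross}
q(fJ,gu)=\dot f\dot g\,L_{vv}(J,u)+\tfrac d{dt}\big(fg\,p_u\cdot J\big).
\end{equation}

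\begin{Lemma}\label{Lu}
The velocity $u$ does not vanish on $\La$.
\end{Lemma}

\begin{proof}
Suppose that $u(0)=0$. Since $X(\theta)\ne0$, we have
$p_u(0)=L_{vv}\dot u(0)\ne0$. Fix $\eta$ supported in $[-1,1]$ with
$p_u(0)\cdot\eta(0)=1$. Let $g$ equal $1$ on $[0,1]$ and decrease linearly to
$0$ on $[1,1+R]$. Let $\xi=gu$ on $[0,1+R]$ and $\xi=0$ elsewhere. Then
$I(\xi,\eta)=-1$ by~\eqref{jac}, and $I(\xi,\xi)=O(1/R)$ by~\eqref{cut}. For
large $R$ this contradicts the Cauchy--Schwarz inequality for $I\ge0$.
\end{proof}

We may therefore define a continuous linear form over $\La$ by
$\alpha(z)=J(0)\cdot u(0)/|u(0)|^2$. It satisfies $\alpha(X)=1$. Writing
$c(t)=\alpha(z_t)$, which is a $C^1$ function, we have $J=J^\perp+cu$.

\begin{Lemma}\label{Ltest}
Let $z\in T_\theta\Sigma$, let $f$ be Lipschitz on $[t_0,t_1]$ with $fJ=0$ at
both ends, and let $\varepsilon>0$. There is a compactly supported field $\xi$
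such that $\xi^\perp=fJ^\perp$ on $[t_0,t_1]$ and
$$
I(\xi,\xi)\le\beta\int_{t_0}^{t_1}\dot f^2\,|J^\perp|^2\,dt+\varepsilon .
$$
It can be chosen orthogonal to $u$ at one prescribed time in $[t_0,t_1]$.
\end{Lemma}

\begin{proof}
On $[t_0,t_1]$ let $g$ be the primitive of $-c\dot f$ which equals $-cf$ at
the prescribed time. Continue $g$ linearly to zero over an interval of length
$R$ on each side. Extend $fJ$ and $g$ by zero, and put $\xi=fJ+gu$. On
$[t_0,t_1]$ we have $\dot fJ+\dot gu=\dot fJ^\perp$. Hence \eqref{cut}
and~\eqref{cross} give
$$
I(\xi,\xi)=\int_{t_0}^{t_1}\dot f^2\,L_{vv}(J^\perp,J^\perp)\,dt+O(1/R).
$$
Take $R$ large.
\end{proof}

\subsection{The flow direction.}\quad

Put $\|z\|_\perp^2=\int_0^1|J^\perp|^2\,dt$.

\begin{Lemma}\label{Lnorm}
For $z\in T\Sigma|_\La$,
$$
|z-\alpha(z)X|\le C\|z\|_\perp,\qquad
|\alpha(z_1)-\alpha(z)|\le C\|z\|_\perp .
$$
\end{Lemma}

\begin{proof}
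If $\|z\|_\perp=0$, then $J=cu$ on $[0,1]$, and \eqref{dE} becomes
$0=\dot c\,L_{vv}(u,u)$. So $c$ is constant and $z\in\langle X\rangle$. Thus
$\|\cdot\|_\perp$ is a continuous norm on $\ker\alpha\cap T\Sigma|_\La$, and
by compactness it is equivalent there to $|\cdot|$. Applied to
$w=z-\alpha(z)X$, for which $\|w\|_\perp=\|z\|_\perp$, this is the first
inequality. The second follows because $\alpha(z_1)-\alpha(z)=\alpha(w_1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TB}]
Extension by zero, as in the proof of Theorem~\ref{TA}, shows that
$I(\xi,\xi)\ge a\|\xi^\perp\|^2_{L^2}$ for every compactly supported $\xi$. In
particular the three lemmas apply.

Let $T>0$ and $z\in V_T(\theta)\cap T_\theta\Sigma$. By Lemma~\ref{Ltest},
inequality~\eqref{agmon} holds with $J^\perp$ in place of $J$. So \eqref{mean}
holds for $\|\cdot\|_\perp$. Let $t\ge1$ be such that $T-t$ is a positive
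integer. Since $\alpha(z_T)=0$, Lemma~\ref{Lnorm} gives
$$
|z_t|\le C\big(\|z_t\|_\perp+|\alpha(z_t)|\big)
\le C\sum_{j=0}^{T-t-1}\|z_{t+j}\|_\perp\le Ce^{-\la t}|z| .
$$
As before, this extends to all $t\in[0,T]$, and the case $T<0$ is symmetric.
So \eqref{decay} holds on $V_T(\theta)\cap T_\theta\Sigma$.

By \eqref{dE} and Lemma~\ref{Lu}, $dE$ is not identically zero on $\ker d\pi$
at any point of $\La$. Hence $\dim T_\theta\Sigma=2n-1$ and
$\dim\big(V_T(\theta)\cap T_\theta\Sigma\big)=n-1$. Limit points $E^s$, $E^u$
of these last spaces as $T\to\pm\infty$ satisfy~\eqref{lim}, while $|X|$ stays
between two positive constants. So the sum $E^s+\langle X\rangle+E^u$ is
direct, and by dimension it is $T_\theta\Sigma$. Then \eqref{char} holds in
$T_\theta\Sigma$, which gives the invariance.
\end{proof}

\appendix

\section{Pointwise positivity}

The proof in~\cite{CO} uses its hypothesis only to exclude conjugate points
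and to bound $I(\xi,\xi)$ from below by the value of $\xi$ at the midpoint.
For completeness we show that such a bound is enough for our argument too,
even when its constant is not uniform. The exponential weight is replaced by a
rescaling argument, of the kind that is standard for quasi-hyperbolic actions
(see \cite{CI} and \cite[\S6]{CO}).

\begin{Proposition}\label{Ppoint}
Theorems~\ref{TB} and~\ref{TC} remain true, with some positive exponent, if
their inequality is replaced by the following condition. For each
$\theta\in\La$ there is $a(\theta)>0$ such that
\begin{equation}\label{point}
I(\xi,\xi)\ge a(\theta)\,|\xi(0)|^2
\end{equation}
for all compactly supported $\xi$ along $\gamma_\theta:\R\to M$, subject in
Theorem~\ref{TB} to $\xi(0)\perp\dot\gamma_\theta(0)$.
\end{Proposition}

\begin{proof}
We treat Theorem~\ref{TB}. For Theorem~\ref{TC}, work in $T_\theta$, erase
$\perp$, and use Lemma~\ref{Lcut} in place of Lemma~\ref{Ltest}.

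Placing the origin of time outside the support of $\xi$ shows that $I\ge0$, so
the lemmas of section~\ref{Saut} apply. It is enough to prove~\eqref{mean} for
$\|\cdot\|_\perp$ and some $\la>0$. We work in $T\Sigma/\langle X\rangle$,
where $J^\perp$ is well defined and $\|\cdot\|_\perp$ is a continuous norm.
When $T\ge1$ and $J^\perp(T)=0$, put
$m(t)=\max_{t\le s\le T-1}\|z_s\|_\perp$. We claim that there is $\tau>0$,
independent of $\theta$, $z$ and $T$, such that $m(\tau)\le\frac12m(0)$
whenever $\tau\le T-1$.

Suppose not. After shifting the time and normalizing, we find vectors $w^j$
and times $T_j\ge1$ such that
$$
\|w^j\|_\perp\ge\tfrac12,\qquad
\|w^j_s\|_\perp\le1\quad(-j\le s\le T_j-1),\qquad J_j^\perp(T_j)=0 .
$$
Let $(w,T)$ be a cluster point of $(w^j,T_j)$, with $1\le T\le\infty$ and $w$
based at $\theta\in\La$. The field $J^\perp$ of $w$ is bounded on
$(-\infty,T)$. If $T<\infty$ then $J^\perp(T)=0$, and we choose the
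representative of $w$ with $J(T)=0$. Given $t<T$, apply Lemma~\ref{Ltest} to
$f(s)=1-|s-t|/R$ on $[t-R,\min\{t+R,T\}]$, with prescribed time $t$.
By~\eqref{point},
$$
a(\vp_t\theta)\,|J^\perp(t)|^2\le\frac{2\beta}R\,\sup_{s<T}|J^\perp(s)|^2 .
$$
Letting $R\to\infty$ gives $J^\perp=0$ on $(-\infty,T)$. This contradicts
$\|w\|_\perp\ge\frac12$ and proves the claim.

By the claim, the maximum $m(0)$ is attained in $[0,\tau]$, so
$m(0)\le C\|z\|_\perp$. Applied to $z_t$, the claim gives
$m(t+\tau)\le\frac12m(t)$ for $t+\tau\le T-1$. Hence
$\|z_t\|_\perp\le C\,2^{-t/\tau}\|z\|_\perp$ for $0\le t\le T-1$.
\end{proof}

Condition~\eqref{point} is the variational form of the transversality of the
Green bundles. Indeed, on an orbit without conjugate points these bundles are
the graphs of symmetric matrices $S\le U$, and $h\cdot(U-S)h$ is the infimum
of $I(\xi,\xi)$ over compactly supported fields with $\xi(0)=h$ (see
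\cite{CI,CO}, and \cite[Lemma~4.2]{Wa} for twist maps). So
Proposition~\ref{Ppoint} also recovers the implication from transversality to
hyperbolicity on which~\cite{CO} relies.

\end{document}
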